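# Forking in arbitrary ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hossain characterized forking in regular ordered abelian groups and showed that it is detected in dimension one. We remove the regularity hypothesis. In every ordered abelian group, a tuple is independent from $B$ over $A$ if and only if each of its integer linear combinations is, and its type then has a global $\operatorname{acl}^{eq}(A)$-invariant extension. We also give an explicit criterion for forking in terms of cuts, cosets and the spine.

## 1. Introduction

The best previous result we know is Hossain's theorem for *regular* ordered abelian groups, those with no proper nonzero definable convex subgroup [H1, Theorem 1; see also H2]. There, non-forking coincides with non-dividing and with having an $A\cup\operatorname{acl}^{eq}(\emptyset)$-invariant extension. It is characterized by an order condition and a congruence condition on single linear combinations.

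Hossain proposes extending this to other ordered abelian groups, starting with the dp-minimal ones. He also gives a group with infinite spine in which his two conditions do not suffice.

For dp-minimal ordered structures, Simon [S] described forking in one variable. Chernikov [C] and Laskowski [L] reduced forking to singletons in monadically NIP theories. These include coloured chains, but no infinite group.

We treat all ordered abelian groups, in the language $\{0,+,-,<\}$.

**Theorem A.** *Let $G$ be a monster model of any complete theory of ordered abelian groups. Let $A\subseteq B\subseteq G$ be small, and let $c$ be a finite tuple from $G$. The following are equivalent.*

1. *$\operatorname{tp}(c/B)$ does not fork over $A$.*
2. *$\operatorname{tp}(c/B)$ does not divide over $A$.*
3. *For every $\mathbb Z$-linear combination $d$ of $c$, the type $\operatorname{tp}(d/B)$ does not divide over $A$.*
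4. *$\operatorname{tp}(c/B)$ has a global $\operatorname{acl}^{eq}(A)$-invariant extension.*

Theorem B below gives an explicit criterion, and determines when there is an $A$-invariant extension. Corollary 7.3 specializes it to groups with finite spines, recovering Hossain's criterion in the regular case. Corollary 7.4 proves the statement he proposed for dp-minimal groups. As in [H1], parameter sets lie in the home sort.

The main input is the quantifier elimination of Cluckers and Halupczok [CH]. From [H1] we borrow two ideas: the distinction between ramified and unramified cuts, and the placing of new values at the inner or outer end of a cut. We do not use the results of [H1]. Its normal forms are replaced by Neumann's lemma and by patching automorphisms of a chain, a standard device for ordered permutation groups.

## 2. Setting and the explicit criterion

### Valuations

Assume $G\ne0$, and let $W=\mathbb Q\otimes G$, the union of the sorts $\frac1nG$. A subset of $W$ is *$E$-definable* if its trace on every sort is. We may replace parameter sets by their $\mathbb Q$-spans, so **$A$, $B$ and $E$ denote small subspaces of $W$**. The terms *$E$-conjugate* and *$E$-invariant* refer to $\operatorname{Aut}(G/E)$.

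We identify convex subgroups of $G$ with those of $W$, and order them by inclusion. Let $\langle x\rangle$ be the least convex subgroup containing $x$. For $x\neq0$, let $o(x)$ be the largest one omitting $x$, and write $y\ll x$ for $y\in o(x)$. Call $H$ *codiscrete* if $G/(G\cap H)$ has a least positive element, and let $1_H\in G$ represent that element.

For a prime $p$, put $L_p=\mathbb Z_{(p)}G$. Note that $L_p=G+p^iL_p$ for all $i\geq 0$.

- For $x\notin L_p$, let $w_p(x)$ be the largest convex subgroup $H$ with $x\notin H+L_p$. For $x\in L_p$, put $w_p(x)=-\infty$.
- Put $S_p=\{w_p(x):x\notin L_p\}\cup\{0\}$.
- Let $t_p(x)$ be the union of the members of $S_p$ omitting $x$, or $0$ if there are none. Put $T_p=t_p(W)$.
- Put $\Sigma=\bigcup_p(S_p\cup T_p)$.

Both $w_p$ and $t_p$ satisfy $\nu(x-y)\le\max(\nu(x),\nu(y))$.

Every value $\alpha=w_p(x)\ne-\infty$ has the form $w_p(g/p)$ with $g\in G$. Indeed, after multiplying $x$ by a power of $p$ we have $x\notin\alpha+L_p$ and $px\in\alpha+L_p$, so that $x\equiv g/p$ modulo $\alpha+L_p$. Thus $S_p$ and $T_p$ are the imaginary sorts of [CH].

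For an initial segment $I$ of $S_p$, for $\alpha\in S_p$ and for $j\ge0$, define
$$Z_I=\{x:w_p(x)\in I\cup\{-\infty\}\},\qquad K_{\alpha,j}=p^jZ_{\le\alpha}+L_p .$$
Then $\alpha+L_p=Z_{<\alpha}\subseteq K_{\alpha,j}\subseteq Z_{\le\alpha}$. A codiscrete $\alpha$ belongs to every $S_p$, and satisfies
$$Z_{\le\alpha}=\mathbb Q1_\alpha+Z_{<\alpha},\qquad Z_{\le\alpha}/Z_{<\alpha}\cong\mathbb Q/\mathbb Z_{(p)}.\tag{1}$$

Let $\mathcal K_p(E)$ consist of the groups $Z_I$ and $K_{\alpha,j}$ with $I$, respectively $\alpha$, definable over $E$. The union $\mathcal K_p$ of these families is a chain. A coset is *algebraic over $E$* if it has finitely many $E$-conjugates. It is *algebraic over $E\cup\Sigma$* if it is algebraic over $E\cup F$ for some finite $F\subseteq\Sigma$.

### Hulls and the criterion

Let $\Omega=\Sigma\cup\{\langle x\rangle:x\in W\}$. For $x$ in one of the chains $W$, $S_p$, $\Omega$, the *hull* $[x]_E$ is the convex hull of the set of $E$-conjugates of $x$.

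The $E$-hulls partition the chain. A hull is either a singleton, which we call *trivial*, or has no endpoints. Every orbit is cofinal and coinitial in its hull. In particular, hulls in $S_p$ are traces of hulls in $\Omega$.

**Theorem B.** *Let $A\subseteq B$, and let $C$ be the span of $A$ and $c$. The conditions of Theorem A hold if and only if the following hold for every $d\in C$ and every prime $p$.*

- **(O)** *$[d]_B$ is an initial or a final segment of $[d]_A$.*
- **(S)** *If $d\notin L_p$, then $[w_p(d)]_B$ is an initial or a final segment of $[w_p(d)]_A$.*
- **(K1)** *If $K\in\mathcal K_p(B)\setminus\mathcal K_p(A)$ and $d\in B+K$, then $d\in A+K$.*
- **(K2)** *If $K\in\mathcal K_p(A)$ and $d+K$ is algebraic over $B$, then it is algebraic over $A$.*

*There is a global $A$-invariant extension if and only if, in addition, every coset $d+K$ with $d\in C$ and $K\in\bigcup_p\mathcal K_p(A)$ that is algebraic over $A$ is $A$-invariant.*

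Propositions 7.1 and 7.2 compute hulls in $W$ and algebraicity of cosets. With them, the criterion refers only to the ordered group and to definability in a coloured chain.

For $B=A$ the four conditions hold trivially, so every $A$ is an extension base. Ordered abelian groups are NIP [GS]. Hence, by [CK], forking and dividing over $A$ also agree for formulas.

### Quantifier elimination

The *spine* is the structure with sorts $S_p,T_p$, the inclusion relations between these sorts, and certain $\emptyset$-definable unary predicates specified in [CH]. We need only that these predicates are unary, so that the spine amounts to a colouring of the chain $\Sigma$.

**Fact 2.1** ([CH], elimination in the language $L_{\mathrm{syn}}$). *Every formula with variables in $G$ and the spine is equivalent to a Boolean combination of formulas of the following kinds. Here $y$ ranges over $\mathbb Z$-linear combinations of the $G$-variables.*

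1. *Spine formulas, evaluated at spine variables and at terms $t_p(y)$ and $s_{p^r}(y)=\max(0,w_p(y/p^r))$.*
2. *$y>0$, and $y\in mG$.*
3. *$y\in k1_H+H$ for some codiscrete $H$, where $k\ne0$.*
4. *$y\in k1_H+H+mG$ for some codiscrete $H$, where $0<k<m$.*
5. *$y\in G_\alpha^{[p^s]}+p^rG$ and $y\notin\alpha+p^rG$ for some $\alpha\in S_p$, where $s\ge r$ and $G_\alpha^{[p^s]}=G\cap\bigcap_{H>\alpha}(H+p^sG)$.*

For $x\notin L_p$ and $\alpha=w_p(x)$, the *$p$-colours* of $x$ are the truth values of the following statements:

- $x\in K_{\alpha,j}$, for $j\ge0$;
- $\alpha$ is codiscrete and $x\in q1_\alpha+Z_{<\alpha}$, for $q\in\mathbb Q$.

The *order colours* of $x$ are its sign and, if $x\neq 0$, the truth values of the statements "$H=o(x)$ is codiscrete and $x\in q1_H+H$", for $q\in\mathbb Q$. The definitions give:

$(*)$ If $y\in L_p$ or $w_p(y)<w_p(x)$, then $x$ and $x+y$ have the same $w_p$-value and $p$-colours. If $y\ll x$, they have the same $t_p$-values and order colours.

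**Lemma 2.2.** *Let $V\subseteq W$ be a subspace, $f:V\to W$ a linear map, and $\tau$ a partial elementary map of the spine, extended by $\tau(-\infty)=-\infty$. Suppose that $f$ preserves all colours, and that $w_pf=\tau w_p$ and $t_pf=\tau t_p$ on $V$ for all $p$. Then $f\cup\tau$ is elementary.*

*Proof.* Since $G=\bigcap_pL_p$, membership in $G$ and formulas of kinds 1–3 are preserved.

Kind 4 says that, for some codiscrete $H$, we have $y/m-(k/m)1_H\in H+L_p$ for all $p\mid m$. If $k/m\notin\mathbb Z_{(p)}$, which holds for at least one $p$, this says that $w_p(y/m)=H$ and prescribes a $p$-colour. For the other $p$ it says that $w_p(y/m)<H$. So kind 4 is preserved.

Finally, $G_\alpha^{[p^s]}=G\cap p^sZ_{\le\alpha}$ and $L_p=G+p^sL_p$. Hence kind 5 says that $y/p^r\in K_{\alpha,s-r}\setminus Z_{<\alpha}$ for some $\alpha$. This is a $p$-colour. ∎

Put $D=\bigcap_nnG$. We use three observations. The first follows from Lemma 2.2 and $(*)$, and the other two from saturation.

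- **(D1)** If $\varepsilon:V\to D$ is linear and $\varepsilon(v)\ll v$ for all $v\ne0$, then $v\mapsto v+\varepsilon(v)$ is elementary over $\Sigma$.
- **(D2)** If $J$ is a type-definable convex subgroup and $0\ne y\in J$, then some $z\in J\cap D$ satisfies $z\gg y$. Note that each $o(x)$ is type-definable.
- **(D3)** If $o(x)$ is definable, then it is codiscrete. Otherwise the conditions $y\notin o(x)$ and $n|y|<|x|$, for $n\in\mathbb N$, would be consistent.

We also use two classical lemmas.

- *Covering* [N1]: no group is a finite union of cosets of subgroups of infinite index.
- *Separation* [N2]: if a group acts on a set, $P,Q$ are finite subsets, and all points of $P$ have infinite orbits, then $\sigma P\cap Q=\emptyset$ for some $\sigma$.

## 3. Moving elements

**Lemma 3.1.** *In (a) and (b), work in $W$ or in $S_p$.*

*(a) If $x<y$ have different $E$-hulls, some $E$-definable initial segment contains $x$ and omits $y$.*

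*(b) If $[x]_B$ is neither initial nor final in $[x]_A$, then $x$ lies in a $B$-definable convex set $Y$ that is strictly between two $A$-conjugates of $x$. This set divides over $A$.*

*(c) If $K\in\mathcal K_p\setminus\mathcal K_p(A)$, there are $A$-conjugates $\alpha'<\alpha''$ in $S_p$ with $Z_{\le\alpha'}\subseteq K\subseteq Z_{<\alpha''}$.*

*Proof.* (a) By compactness, some formula in $\operatorname{tp}(x/E)$ has all its solutions below $y$. Take their downward closure.

(b) Choose $A$-conjugates $y,z$ of $x$ with $y<[x]_B<z$. Apply (a) twice to obtain $Y$. If $\sigma\in\operatorname{Aut}(G/A)$ sends $y$ to $z$, the sets $\sigma^nY$ are pairwise disjoint.

(c) If $K=Z_I$, then $I$ is not $A$-invariant, so there are conjugates $\alpha'\in I$ and $\alpha''\notin I$. If $K=K_{\alpha,j}$, take conjugates $\alpha'<\alpha<\alpha''$ of $\alpha$. ∎

### Changing congruence classes

**Lemma 3.2.** *Let $d\in W\setminus E$ and $u\in W$. Suppose that $qd-e$ and $q(d+u)-e$ have the same $w_p$-value and $p$-colours, for all $q\in\mathbb Q^\times$ and $e\in E$. Then some $d'\in d+u+L_p$ has the same type as $d$ over $E\cup\Sigma$.*

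*Proof.* We first show that
$$u\in o(d-e)+p^iL_p\qquad(e\in E,\ i\ge0).\tag{2}$$
Put $x=d-e$ and $\gamma=w_p(x/p^i)$. The hypothesis gives $w_p(u/p^i)\le\gamma$. By (1), the inequality is strict if $\gamma$ is codiscrete. Also $\gamma\le o(x)$, and if equality holds then $\gamma$ is codiscrete by (D3). So $w_p(u/p^i)<o(x)$, which is (2).

Fix $k\ge0$ with $u\in p^{-k}L_p$. Consider the following conditions on $u'\in p^{-k}G$, for all $i\ge0$, all primes $\ell\ne p$ and all $e\in E$:
$$u'-u\in p^iL_p,\qquad u'\in\ell^iL_\ell,\qquad u'\ll d-e.$$
Given finitely many of them, with largest exponent $i$, use (2) to find $h\in u+p^iL_p$ with $h\ll d-e$ for each relevant $e$. They are then satisfied by $u'=nh$, where $n\equiv1\pmod{p^{i+k}}$ and $n$ is divisible by a suitable integer prime to $p$. By compactness, some $u'$ satisfies all the conditions.

By the hypothesis and $(*)$, Lemma 2.2 applies to the map $qd-e\mapsto q(d+u')-e$, with $\tau=\mathrm{id}$. ∎

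**Lemma 3.3.** *Let $\alpha_0<\alpha_1<\cdots$ lie in $S_p$, and let $K\in\mathcal K_p$ with $K\subseteq Z_{\le\alpha_0}$. If $d+K$ is algebraic over $E\cup\Sigma$, then $w_p(d-e)<\alpha_n$ for some $e\in E$ and some $n$.*

*Proof.* Suppose instead that $d\notin E+\alpha_n+L_p$ for all $n$. For $n\ge1$, write $\alpha_n=w_p(u_n)$ with $u_n\in\frac1pG$. As $u_n\in\alpha_{n+1}+L_p$, we may choose $u_n\in\alpha_{n+1}$.

If $q\in p\mathbb Z_{(p)}$, then $qu_n\in L_p$. Otherwise $q^{-1}\in\mathbb Z_{(p)}$, so $\alpha_{n+1}+L_p$ contains $qu_n$ but no element $qd-e$. By $(*)$, Lemma 3.2 applies to each $u_n$. The cosets $d+u_n+K$ are therefore conjugates of $d+K$ over $E\cup F$, for any finite $F\subseteq\Sigma$. They are pairwise distinct, a contradiction. ∎

### Moving convex subgroups

**Lemma 3.4.** *Let $0<x\le y$. Suppose that no $e\in E$ satisfies $\langle x\rangle\le\langle e\rangle\le\langle y\rangle$, and that no $\alpha\in\Sigma$ satisfies $o(x)\le\alpha\le o(y)$. Let $V\ni x$ be a finite-dimensional extension of $E$. Then there is $f:V\to W$, elementary over $E\cup\Sigma$, such that $f(x)\gg y$, and $\langle f(v)\rangle=\langle v\rangle$ whenever $v\ll x$ or $v\gg y$.*

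*Proof.* Since $E\cap\langle y\rangle\subseteq o(x)$, the ordered space $U=(V\cap\langle y\rangle)/(V\cap o(x))$ is finite-dimensional. For the same reason, the quotient map extends to a linear map $\rho:V\to U$ vanishing on $E$.

Let $J$ be the intersection of the groups $o(v)$, for $v\in V$ with $v\gg y$, and of the definable groups $\bigcap\{\alpha\in S_p:y\in\alpha\}$, for all $p$. It is type-definable and contains $y$.

There is an order embedding $\iota:U\to J\cap D$ whose nonzero values are all $\gg y$. Indeed, given finitely many positive elements of $U$, some linear form $\lambda:U\to\mathbb Q$ is positive on them. The maps $u\mapsto n!\lambda(u)y$ then show that the requirements on $\iota$ are finitely satisfiable.

Put $f=\mathrm{id}+\iota\rho$. It preserves all $w_p$-values and $p$-colours. If $v\ll x$, then $f(v)=v$. If $v\gg y$, then $f(v)-v\ll v$.

For any other $v$, the elements $v$ and $f(v)$ have the same sign. Moreover, for $\alpha\in S_p$,
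$$v\in\alpha\iff y\in\alpha\iff f(v)\in\alpha.$$
Thus $t_p(f(v))=t_p(v)$. Neither $o(v)$ nor $o(f(v))$ belongs to $S_p$, so neither is codiscrete. Apply Lemma 2.2. ∎

**Lemma 3.5.** *Assign a direction, up or down, to each nontrivial $E$-hull in $\Omega$. Let $(H_i,H_i')$ be finitely many pairs, each contained in one nontrivial hull. Then some $\sigma\in\operatorname{Aut}(G/E)$ satisfies $\sigma H_i>H_i'$ for all pairs in upward hulls, and $\sigma H_i<H_i'$ for all pairs in downward hulls.*

*Proof.* Taking extreme members, we may assume that there is at most one pair in each hull. If the hull meets $\Sigma$, then $\Sigma$ is cofinal and coinitial in it, so we may assume $H_i\in\Sigma$.

For each pair whose hull meets $\Sigma$, choose $\sigma_i\in\operatorname{Aut}(G/E)$ that works for that pair. Define $\tau:\Sigma\to\Sigma$ to be $\sigma_i$ on the $i$-th of these hulls, and the identity elsewhere. It is an automorphism of the coloured chain, and it fixes all values of elements of $E$. By Lemma 2.2, $\mathrm{id}_E\cup\tau$ is elementary. So one automorphism works for all these pairs.

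Treat the remaining pairs one at a time. Suppose $\langle x\rangle\le\langle y\rangle$ lie in a nontrivial hull disjoint from $\Sigma$, with $0<x\le y$. That hull has no least element and contains no $E$-invariant group, so the hypotheses of Lemma 3.4 hold. The lemma gives an $E$-automorphism that moves $\langle x\rangle$ above $\langle y\rangle$ and fixes any prescribed finite set of members of other hulls. Its inverse moves $\langle y\rangle$ below $\langle x\rangle$. Composing with one of the two handles the next pair without disturbing the others. ∎

### The shape of a hull in $W$

Call $d$ *ramified* over $E$ if some $\langle d-e\rangle$, with $e\in E$, is not $E$-invariant. Put $J_E(d)=\bigcap_{e\in E}o(d-e)$ if $d\notin E$, and $J_E(d)=0$ if $d\in E$.

**Lemma 3.6.** *(a) We have $d+J_E(d)\subseteq[d]_E$, with equality if $d$ is unramified.*

*(b) Suppose that $e\in E$, $d>e$, and $O=[\langle d-e\rangle]_E$ is nontrivial. Put $O^+=\bigcup O$ and $O^-=\bigcap O$. Then*
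$$[d]_E=e+\{x>0:x\in O^+\setminus O^-\}.$$

*Proof.* (a) By (D1), $d+z\equiv_Ed$ for every $z\in J_E(d)\cap D$. With (D2), this gives the inclusion.

Suppose $\sigma d-d\notin J_E(d)$ for some $E$-automorphism $\sigma$. Replacing $\sigma$ by its inverse if necessary, some $x=|d-e|>0$ satisfies $\sigma x\ge(1+\frac1n)x$ for some $n$. By iteration and compactness, $x$ has a conjugate $x'\gg x$. So $d$ is ramified.

(b) The orbit of $\langle d-e\rangle$ is cofinal and coinitial in $O$, and $O$ has no endpoints. ∎

## 4. The conditions are necessary

Assume condition 3 of Theorem A. Every $d\in C$ is definable over $A$ from a $\mathbb Z$-linear combination of $c$. So $\operatorname{tp}(d/B)$ does not divide over $A$.

**(O) and (S)** follow from Lemma 3.1(b).

**(K2).** Let $X$ be the union of the finitely many $B$-conjugates of $d+K$. It is $B$-definable and contains $d$. If $d+K$ were not algebraic over $A$, repeated use of the separation lemma would give infinitely many pairwise disjoint $A$-conjugates of $X$. Then $X$ would divide over $A$.

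**(K1).** Let $d\in b+K$ with $b\in B$. The $B$-definable set $b+K$ is algebraic over $A\cup\Sigma$. Otherwise infinitely many cosets of $K$ would be $A$-conjugate to it, and it would divide.

Take $\alpha'<\alpha''$ as in Lemma 3.1(c), and let $O$ be their $A$-hull. Apply Lemma 3.3 to an increasing sequence in $O$ starting at $\alpha''$. It gives $a\in A$ such that $\gamma=w_p(d-a)$ is below some member of $O$.

Suppose $d-a\notin K$. Then $\gamma>\alpha'$, so $\gamma\in O$. Since $\mathcal K_p$ is a chain, $w_p$ is constant on each nonzero coset of $K$. Hence $\gamma=w_p(b-a)$ and $[\gamma]_B=\{\gamma\}$. This contradicts (S) for $d-a$, because $O$ has no endpoints. So $d\in A+K$. ∎

## 5. A generic extension

Fix $\kappa>|B|+\aleph_0$ and a small, $\kappa$-saturated, strongly $\kappa$-homogeneous model $M\prec G$ whose span contains $B$. We write $M$ also for that span, and $\Sigma(M)$ for its spine. The *$M$-points* of a hull are:

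- its elements in $M$, for a hull in $W$;
- its elements in $\Sigma(M)$, for a hull in $S_p$;
- its elements $\langle m\rangle$ with $m\in M$, for the hull of a group $\langle v\rangle$.

**Proposition 5.1.** *After replacing $c$ by a $B$-conjugate, the following hold, with $V=B+C$.*

- **(G1)** *Let $v\in V$, and let $\gamma$ be $\langle v\rangle$ or a value $w_p(v)\neq-\infty$. Suppose $[\gamma]_B$ is nontrivial. If it is a final segment of $[\gamma]_A$, then $\gamma$ is above all $M$-points of $[\gamma]_B$. Otherwise $\gamma$ is below all of them.*
- **(G2)** *If $d\in C$, $K\in\mathcal K_p(M)$ and $d\in M+K$, then $d+K$ is algebraic over $B\cup\Sigma$. If moreover $K\in\mathcal K_p(B)$, then it is algebraic over $B$.*
- **(G3)** *If $d\in C$ is unramified over $B$ and $[d]_B$ is nontrivial, then $d$ is above all, or below all, $M$-points of $[d]_B$.*

*Proof.* Regard each $v\in V$ as a term $v(x)$ over $B$, evaluated at $c$. Let $\pi_0(x)$ be $\operatorname{tp}(c/B)$ together with the inequalities over $M$ that express (G1). It is consistent by Lemma 3.5, and it is invariant under $\operatorname{Aut}(M/B)$.

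For (G2), let $\pi$ be any consistent $\operatorname{Aut}(M/B)$-invariant partial type over $M$. Suppose
$$\pi\vdash\bigvee_{i\le n}d_i(x)\in m_i+K_i,$$
where $m_i\in M$ and the $K_i$ are defined over $B\cup F$ for a finite $F\subseteq\Sigma(M)$. We claim that some $m_i+K_i$ is algebraic over $B\cup F$.

Otherwise, take $c'\models\pi$. Each $d_i(c')$ lies in at most one coset $m+K_i$ with $m\in M$. The separation lemma gives $\sigma\in\operatorname{Aut}(M/BF)$ with $d_i(c')\notin\sigma m_i+K_i$ for all $i$. This contradicts the invariance of $\pi$.

By the claim with $F=\emptyset$, we can consistently add to $\pi_0$ all formulas $d(x)\notin m+K$ with $m\in M$, $K\in\mathcal K_p(B)$ and $m+K$ not algebraic over $B$. The result is still invariant. By the claim again, we can add all those with $K\in\mathcal K_p(M)$ and $m+K$ not algebraic over $B\cup\Sigma$. The resulting type $\pi_1$ ensures (G1) and (G2).

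For (G3), let $c\models\pi_1$. Let $P$ be the $\mathbb Q$-space of linear maps $\varepsilon:V\to D$ that vanish on $B$ and satisfy $\varepsilon(v)\ll v$ for $v\ne0$. For $\varepsilon\in P$, the tuple $c+\varepsilon(c)$ realizes $\pi_1$. Indeed, it has the same type over $B$ by (D1), and the groups $\langle v\rangle$ and the cosets $v+L_p$ are unchanged.

Let $d$ be as in (G3), so that $[d]_B=d+J$ with $J=J_B(d)\ne0$. Let $m\le m'$ be $M$-points of $d+J$. The maps $\varepsilon$ with $d+\varepsilon(d)\in[m,m']$ lie in a single coset of the subspace
$$P'=\{\varepsilon\in P:\varepsilon(d)\in\langle m'-m\rangle\}.$$

This subspace is proper. By (D2), choose $z\in J\cap D$ outside $\langle m'-m\rangle$. As $d\notin B+\langle z\rangle$, there is a linear form $\lambda$ on $V$ that vanishes on $V\cap(B+\langle z\rangle)$ and has $\lambda(d)=1$. Then $v\mapsto\lambda(v)z$ belongs to $P\setminus P'$.

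By the covering lemma, any finitely many conditions $d(x)\notin[m,m']$ of this form are consistent with $\pi_1$. Compactness finishes the proof. ∎

## 6. The generic extension is invariant

Assume (O), (S), (K1) and (K2). These depend only on $\operatorname{tp}(c/B)$, so we may take $c$ as in Proposition 5.1. Let $A\subseteq A'\subseteq\operatorname{acl}^{eq}(A)$ satisfy the following condition, which always holds for $A'=\operatorname{acl}^{eq}(A)$.

**(I)** Every coset $d+K$, with $d\in C$ and $K\in\bigcup_p\mathcal K_p(A)$, that is algebraic over $A$ is $A'$-invariant.

Put $\Gamma=\operatorname{Aut}(M/A')$.

**Proposition 6.1.** *The type $\operatorname{tp}(c/M)$ is $\Gamma$-invariant.*

We prove invariance first for convex sets, then for cosets, and then for all formulas.

### Step 1. For $d\in C$, the family of $M$-definable convex sets containing $d$ is $\Gamma$-invariant

This is clear if $[d]_A$ is trivial. Otherwise it suffices to show that $d$ is above all, or below all, $M$-points of $[d]_A$. Indeed, by saturation, an $M$-definable initial segment then contains $d$ exactly when it contains all, respectively some, realizations of $\operatorname{tp}(d/A)$ in $M$.

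For a convex subgroup $J$, the downward closure of $x+J$ determines $J$, which is its stabilizer under translation. It also determines $x+J$, which is the largest $J$-coset it contains. The same applies to the upward closure.

*Suppose $d$ is unramified over $B$.* Then $[d]_B=d+J_B(d)$. By (O), its upward or its downward closure is $A$-invariant. So the coset itself is $A$-invariant, and equals $[d]_A$. Apply (G3).

*Suppose $d$ is ramified over $B$.* Replacing $d$ by $-d$ if necessary, Lemma 3.6(b) gives
$$[d]_B=b+\{x>0:x\in O^+\setminus O^-\},\qquad O=[\langle d-b\rangle]_B .$$
Note that $O$ is final in its $A$-hull exactly when $O^+$ is $A$-invariant.

If $[d]_B$ is final in $[d]_A$, the downward closure of $b+O^+$ is $A$-invariant. Hence $O^+$ is $A$-invariant. By (G1), $d$ is above all $M$-points of $[d]_B$, and so of $[d]_A$.

Otherwise $[d]_B$ is a proper initial segment of $[d]_A$. Then $O^-$ and $b+O^-$ are $A$-invariant. So $O^+$ is not $A$-invariant, since $[d]_B$ is not. By (G1), $d$ is below all $M$-points of $[d]_B$, and so of $[d]_A$.

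### Step 2. For $d\in C$, the family of cosets $m+K$ containing $d$, with $m\in M$ and $K\in\mathcal K_p(M)$, is $\Gamma$-invariant

Let $d\in m+K$. If $K\in\mathcal K_p(A)$, this coset is fixed by $\Gamma$, by (G2), (K2) and (I).

Suppose $K\notin\mathcal K_p(A)$. Choose $\alpha'<\alpha''$ as in Lemma 3.1(c). By saturation we may take them in $\Sigma(M)$. Let $O$ be their $A$-hull in $S_p$. Call $v\in B+C$ *low* if $w_p(v)$ is below some $M$-point of $O$. We have:

$(**)$ If $v$ is low and $\gamma=w_p(v)\ne-\infty$, then $[\gamma]_B$ lies strictly below some member of $O$.

Indeed, otherwise $[\gamma]_B$ would be a final segment of $O$ containing an $M$-point above $\gamma$, contrary to (G1).

By (G2), $d+K$ is algebraic over $B\cup\Sigma$. Apply Lemma 3.3 to an increasing sequence of $M$-points of $O$ starting at $\alpha''$. It gives $b\in B$ such that $d-b$ is low.

By $(**)$ and Lemma 3.1(a), $d-b\in Z_I$ for some $B$-definable initial segment $I$ that omits a member of $O$. By saturation, $I$ omits an $M$-point of $O$. It follows that $d-a$ is low for some $a\in A$:

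- If $Z_I\notin\mathcal K_p(A)$, this follows from (K1).
- If $Z_I\in\mathcal K_p(A)$, then $d+Z_I=b+Z_I$ is algebraic over $A$ by (K2). Apply Lemma 3.3 over $A$ to an increasing sequence of $M$-points of $O\setminus I$.

We claim that $\delta=w_p(d-a)$ is below *all* $M$-points of $O$. This is clear if $\delta\notin O$. If $\delta\in O$, then $[\delta]_B$ is not final in $O$, by $(**)$. By (S) it is initial, and hence nontrivial. Now (G1) gives the claim.

Consequently $d-a\in Z_{\le\sigma\alpha'}\subseteq\sigma K$ for every $\sigma\in\Gamma$. So $m+K=a+K$, and $d\in a+\sigma K=\sigma(m+K)$.

### Step 3. The whole type

Fix $\sigma\in\Gamma$. Define a linear map $f$ on $C+M$ by
$$f(d-m)=d-\sigma m\qquad(d\in C,\ m\in M).$$
It is well defined, because Step 1 applied to singletons shows that $\sigma$ fixes $C\cap M$. We verify the hypotheses of Lemma 2.2.

*Values.* Let $\nu$ be some $w_p$ or $t_p$. Call a value of $\nu$ on $C+M$ *new* if it is not in $\Sigma(M)\cup\{-\infty\}$. For $\mu\in\Sigma(M)\cup\{-\infty\}$, Steps 1 and 2 give
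$$\nu(d-m)\le\mu\iff\nu(d-\sigma m)\le\sigma\mu,\tag{3}$$
and likewise with $<$.

Put $v=d-m$. If $\nu(v)$ is not new, then $\nu(fv)=\sigma\nu(v)$. If $\nu(v)$ is new, then so is $\nu(fv)$, by (3) for $\sigma^{-1}$. Since $v-fv\in M$, the ultrametric inequality then gives
$$\nu(fv)=\nu(v)>\nu(v-fv).\tag{4}$$
Let $\tau$ be $\sigma$ on $\Sigma(M)$ and the identity on new values. We have shown that $\nu f=\tau\nu$.

*The map $\tau$ is elementary.* Statements (3) and (4) hold for every element of $\Gamma$. Hence no new value lies between two $\Gamma$-conjugate members of $\Sigma(M)$.

Let $\bar\alpha$ be a finite tuple from $\Sigma(M)$, and $\bar\gamma$ a finite tuple of new values. Let $Y_j$ be the convex hull of $\{\sigma^n\alpha_j:n\in\mathbb Z\}$ in $\Sigma(M)$. By saturation and homogeneity, $Y_j\subseteq[\lambda_j,\mu_j]$ for some $\Gamma$-conjugates $\lambda_j,\mu_j$ of $\alpha_j$.

Let $\sigma'$ agree with $\sigma$ on $\bigcup_jY_j$ and be the identity elsewhere. It is an automorphism of the spine of $M$, and it fixes everything outside $\bigcup_j[\lambda_j,\mu_j]$. Both properties pass to elementary extensions of $(\Sigma(M),\sigma')$.

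Some such extension contains a realization of the spine type of $\bar\gamma$ over $\Sigma(M)$. This realization avoids the intervals $[\lambda_j,\mu_j]$, so it is fixed. Thus $\bar\gamma\bar\alpha\equiv\bar\gamma\,\sigma(\bar\alpha)$ in the spine, as required.

*Colours.* Signs are preserved by Step 1.

If $w_p(v)\in\Sigma(M)$, each $p$-colour of $v$ is decided by whether $d$ lies in a coset of the kind treated in Step 2. So it is preserved. If $w_p(v)$ is new, use (4) and $(*)$.

Finally, suppose $v\in q1_H+H$, where $H=o(v)$ is codiscrete. Then $t_p(v)=H$. If $H\in\Sigma(M)$, Step 1 gives $fv\in q1_{\sigma H}+\sigma H$. If $H$ is new, (4) gives $v-fv\ll v$, so $fv\in q1_H+H$. The converse follows by using $\sigma^{-1}$.

By Lemma 2.2, $f$ is elementary. It fixes $c$ and extends $\sigma$, so $\sigma$ fixes $\operatorname{tp}(c/M)$. ∎

### Proof of Theorems A and B

The implications $4\Rightarrow1\Rightarrow2\Rightarrow3$ of Theorem A are standard. Section 4 shows that 3 implies the four conditions of Theorem B. These imply 4 by Proposition 6.1 with $A'=\operatorname{acl}^{eq}(A)$, since an invariant type over the saturated model $M$ extends to a global invariant type.

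The additional condition in Theorem B is (I) for $A'=A$, and it depends only on $\operatorname{tp}(c/A)$. It is therefore sufficient for an $A$-invariant extension.

Conversely, let $c$ realize an $A$-invariant extension over $M$. A coset $d+K$ that is algebraic over $A$ meets $M$. If $K\in\mathcal K_p(A)$, invariance forces $\operatorname{Aut}(M/A)$ to fix this coset. Hence it is $A$-invariant. ∎

## 7. Making the conditions algebraic

Let $\mathcal C(E)$ consist of $0$ and the unions and intersections of nonempty $E$-definable subsets of a spine sort. By Fact 2.1, such subsets are exactly those definable in the spine from the values of elements of $E$.

An *$E$-block* is a set $e+H$ or, for codiscrete $H$, a set $e+q1_H+H$. Here $e\in E$, $H\in\mathcal C(E)$ and $q\in\mathbb Q$.

**Proposition 7.1.** *Two elements of $W$ have the same $E$-hull if and only if they have the same position (below, inside or above) relative to every $E$-block.*

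*Proof.* Blocks are convex and $E$-invariant, which gives one direction.

Let $x<y$ have the same positions, so that $x,y\notin E$. If $y-x\in J_E(x)$, apply Lemma 3.6(a). Otherwise, after translating by an element of $E$ and possibly replacing $(x,y)$ by $(-y,-x)$, we have $x>0$ and $y\ge(1+\frac1n)x$ for some $n$.

Whenever $\langle x\rangle\le\langle z\rangle\le\langle y\rangle$, some coset $qz+o(z)$ lies strictly between $x$ and $y$. So no such $z$ lies in $E$ or has the form $1_H$ with $H\in\mathcal C(E)$. If no $\alpha\in\Sigma$ satisfies $o(x)\le\alpha\le o(y)$, Lemma 3.4 gives a conjugate of $x$ above $y$, and we are done.

Suppose there is such an $\alpha$. If it were $E$-definable, it would omit $x$, because it omits $y$. Then $\alpha=o(x)$ would be codiscrete by (D3), with $\langle1_\alpha\rangle=\langle x\rangle$, which we have excluded. So $\alpha$ has a strictly larger conjugate, and that conjugate contains $x$.

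Suppose all conjugates of $\alpha$ omit $y$. By compactness, so do all solutions of some formula in $\operatorname{tp}(\alpha/E)$. Their union is a block containing $x$ but not $y$, which is impossible. Taking intersections instead, we see that not all conjugates of $\alpha$ contain $x$.

So some $E$-automorphism $\sigma$ sends a conjugate omitting $x$ to one containing $y$. Then $\sigma x>y$. ∎

**Proposition 7.2.** *Let $K\in\mathcal K_p(E)$. Then $d+K$ is algebraic over $E$ if and only if there are finitely many $K_i\in\mathcal K_p(E)$ and $q_i\in\mathbb Q^\times$ such that $d\in E+q_iK_i$ for each $i$, and $\bigcap_iq_iK_i$ has finite image in $W/K$.*

*Proof.* The condition is sufficient, since every conjugate of $d$ lies in $d+\bigcap_iq_iK_i$.

For necessity, put $\mathcal Q=\{qK':q\in\mathbb Q^\times,\ K'\in\mathcal K_p(E)\}$. Call $Q\in\mathcal Q$ *bounded* if some finite intersection of groups $Q'\in\mathcal Q$ with $d\in E+Q'$ has finite image in $W/Q$. Assume that $K$ is unbounded, so that $d\notin E$. Fix $k\ge0$ with $d\in p^{-k}L_p$.

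A finite intersection of bounded groups has infinite image modulo each unbounded group. This remains true after intersecting with $p^{-k}G$. Indeed, $p^{-k}L_p$ is bounded, it equals $p^{-k}G+p^iL_p$ for all $i\ge0$, and each member of $\mathcal Q$ contains some $p^iL_p$.

Put $\theta=|E|+\aleph_0$. By the covering lemma and compactness, there are elements $u_i\in p^{-k}G$, for $i<\theta^+$, that lie in every bounded group and are pairwise incongruent modulo every unbounded group.

By Lemma 3.5 and compactness, we may replace $d$ by an $E$-conjugate so that the following holds: each value $w_p(qd-e)$ with nontrivial $E$-hull exceeds all values $w_p(q'u_i)$, for $q'\in\mathbb Q$, in that hull.

Fix $v=qd-e$ with $q\ne0$, and put $\gamma=w_p(v)$. For $K'\in\mathcal K_p(E)$ we have
$$v\in K'\ \Longrightarrow\ q^{-1}K'\text{ is bounded}\ \Longrightarrow\ qu_i\in K'\text{ for all }i.\tag{5}$$
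We claim that $v+qu_i$ has the same $w_p$-value and $p$-colours as $v$, for all but countably many $i$.

- If $\gamma=-\infty$, apply (5) to $L_p$.
- If $\gamma$ is not $E$-definable, then $w_p(qu_i)$ is not above $[\gamma]_E$, by (5) and Lemma 3.1(a). So it is below $\gamma$, and $(*)$ applies.
- If $\gamma$ is $E$-definable, let $K'$ be $Z_{<\gamma}$ or some $K_{\gamma,j}$. If $q^{-1}K'$ is bounded, then $v+qu_i\equiv v\pmod{K'}$ for all $i$. If it is unbounded, then $v\notin K'$, and $v+qu_i\in K'$ for at most one $i$. This settles the value and the colours of the first kind. If $\gamma$ is codiscrete, then $q^{-1}Z_{<\gamma}$ is bounded, which settles the remaining colours. Indeed, the image of $q^{-1}Z_{\le\gamma}\cap p^{-k}L_p$ modulo that group has finite exponent, so it is finite by (1).

There are at most $\theta$ elements $v$, so infinitely many $u_i$ satisfy the hypothesis of Lemma 3.2. The corresponding cosets $d+u_i+K$ are distinct $E$-conjugates of $d+K$. ∎

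Say that $G$ has *finite spines* if every $S_p$ is finite. This includes all strongly dependent ordered abelian groups [HH]. For $\alpha\in S_p$, let $\alpha^+$ be its successor in $S_p\cup\{W\}$. Call $\alpha$ *$p$-infinite* if $R/pR$ is infinite, where $R=(G\cap\alpha^+)/(G\cap\alpha)$.

**Corollary 7.3.** *Suppose $G$ has finite spines. Then $\operatorname{tp}(c/B)$ does not fork over $A$ if and only if (O) holds for all $d\in C$, and*
$$C\cap(B+\alpha+L_p)\subseteq A+\alpha+L_p$$
*for every prime $p$ and every $p$-infinite $\alpha\in S_p$. In that case the type has a global $A\cup\operatorname{acl}^{eq}(\emptyset)$-invariant extension.*

*Proof.* Every member of $\Sigma$ is $\emptyset$-definable, and $K_{\alpha,j}=\alpha^++L_p$. So for every $E$,
$$\mathcal K_p(E)=\{H+L_p:H\in S_p\cup\{W\}\}.$$
In particular, (S) and (K1) hold automatically.

For such an $H$, let $H^*$ be the least $p$-infinite member of $S_p$ containing $H$, or $W$ if there is none. We claim that $d+H+L_p$ is algebraic over $E$ if and only if $d\in E+H^*+L_p$. Both directions use Proposition 7.2.

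If $d\in E+H^*+L_p$, choose $k\ge0$ with $d\in p^{-k}L_p$. The group
$$(H^*+L_p)\cap p^{-k}L_p=p^{-k}(G\cap H^*)+L_p$$
has finite image modulo $H+L_p$, so the coset is algebraic.

If $d\notin E+H^*+L_p$, then $H^*\ne W$. A group $qK'$, with $K'\in\mathcal K_p(E)$ and $d\in E+qK'$, is not contained in $H^*+L_p$. It therefore contains $\frac1p(G\cap(H^*)^+)$, which has infinite image modulo $H+L_p$. So the coset is not algebraic.

The claim turns (K2) into the stated inclusions. It also shows that every such coset that is algebraic over $A$ is an $A$-translate of one algebraic over $\emptyset$. So (I) holds for $A'=A\cup\operatorname{acl}^{eq}(\emptyset)$. ∎

For regular $G$, every $S_p$ is $\{0\}$. The blocks are then the points of $E$, or of $E+\mathbb Q\cdot1$ if $G$ is discrete, and Corollary 7.3 is Hossain's criterion. The next corollary is the statement proposed in [H1, Section 9].

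**Corollary 7.4.** *If $G$ is dp-minimal, non-forking is equivalent to (O) alone. If moreover $N\supseteq A$ is an $(|A|+\aleph_0)^+$-saturated model, then $\operatorname{tp}(c/N)$ forks over $A$ if and only if there are $d\in\operatorname{dcl}(Ac)$ and $b_1,b_2\in N\setminus\operatorname{dcl}(A)$ with $b_1\le d\le b_2$ and $b_1\equiv_Ab_2$.*

*Proof.* Every $G/pG$ is finite [JSW]. So $G$ has finite spines and no $\alpha$ is $p$-infinite. Corollary 7.3 gives the first assertion.

If (O) fails, it fails for some $d\in C\cap G$, by scaling. Lemma 3.1(b) and the saturation of $N$ then give $b_1$ and $b_2$. Conversely, such an interval $[b_1,b_2]$ lies in a nontrivial $A$-hull. It therefore has infinitely many pairwise disjoint $A$-conjugates, and divides over $A$. ∎
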